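\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\def\K{\mathbb K}
\def\cC{\mathcal C}
\def\cR{\mathcal R}
\def\cX{\mathcal X}
\def\PG{{\mathrm{PG}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\begin{frontmatter}

\title{Classification of plane curves with more than two outer Galois points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A point $T$ off an irreducible plane curve $\cC$ is an \emph{outer Galois point} if the projection of $\cC$ from $T$ is a Galois covering. Yoshihara conjectured that in characteristic $0$ a curve of degree $d\ge 3$ has at most three outer Galois points, whatever its singularities. We prove this conjecture and determine the curves attaining the bound. In each degree there are exactly two, the Fermat curve and the rational curve with parametrization $(w^d,(w+1)^d,1)$. The main step is a constant cross-ratio property on the line joining two Galois points. It shows that, on any curve other than the rational one, both points are centers of perspectivities preserving the curve. The results remain valid in characteristic $p>d$, while the bound fails for $p=d$.
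\end{abstract}
\end{frontmatter}

\section{Introduction}

Projecting a plane curve from a point presents its function field as a finite extension of a rational function field. Yoshihara proposed to study the points for which this extension is Galois, see \cite{MY,Y1}. The first question about these points is how many of them a curve can have. In this paper we answer it for points off the curve, with no hypothesis on singularities, genus or Galois groups.

Let $\cC$ be an irreducible curve of degree $d\ge3$ in the projective plane $\PG(2,\K)$ over an algebraically closed field $\K$, and let $\cX$ be its nonsingular model. For a point $T\notin\cC$, the lines through $T$ define a morphism of degree $d$ from $\cX$ to a line. If this morphism is Galois, $T$ is an \emph{outer Galois point} of $\cC$. Its Galois group is then a group of $d$ automorphisms of $\cX$. Two curves with three such points, the vertices of the fundamental triangle, are the Fermat curve
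\[X^d+Y^d+Z^d=0\]
and the rational curve $\cR_d$ with parametrization $w\mapsto(w^d,(w+1)^d,1)$.

In characteristic $0$, a nonsingular curve has at most three outer Galois points, and only the Fermat curve has three \cite{MY,Y1}. Nonsingular curves in positive characteristic are also well understood \cite{F13}. Yoshihara conjectured that the bound three holds for singular curves in characteristic $0$ as well, see \cite{Y2,F16}. Earlier work on the conjecture deals with curves of prime degree \cite{DM} and with rational curves of degree $d\neq 12,24,60$ \cite{Y2}. The closest work known to us is the preprint \cite{F16}, which addresses curves of positive genus that are not immersed or have degree prime to $6$. The difficulty in the singular case is that the Galois group acts on $\cC$ birationally and need not consist of projectivities.

Our approach resembles the study of dual $3$-nets in perspective position by Bogya, Korchm\'aros and Nagy \cite{BKN}. They establish a constant cross-ratio on the lines through a center, convert it into a perspectivity, and identify the center as the pole of the axis; see \cite[Propositions 2.3, 2.4, Lemma 4.1]{BKN}. For nets on an irreducible cubic they are left with at most three centers, which are the outer Galois points of the Fermat cubic. No net is given in our situation. We find a constant cross-ratio on the line joining two Galois points instead, and the later steps are analogous. Our main result is the following.

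\begin{theorem}\label{main}
Let $\cC$ be an irreducible curve of degree $d\ge3$ in $\PG(2,\K)$, where $\K$ is algebraically closed of characteristic $0$ or $p>d$. Then $\cC$ has at most three outer Galois points. It has exactly three if and only if it is projectively equivalent to one of the following:
\begin{itemize}
\item[\rm(i)] the Fermat curve of degree $d$;
\item[\rm(ii)] the rational curve $\cR_d$.
\end{itemize}
\end{theorem}

Two outer Galois points already force linear symmetry.

\begin{theorem}\label{two}
Under the same hypotheses, let $\cC$ have two outer Galois points. Then either $\cC$ is projectively equivalent to $\cR_d$, or there are a divisor $m\ge2$ of $d$ and a reference frame, with the two points as vertices, in which $\cC$ has an equation $\Phi(X^m,Y^m,Z^m)=0$.
\end{theorem}

Theorem \ref{two} follows from Propositions \ref{persp} and \ref{nontame}. Theorem \ref{main} follows from Propositions \ref{nontame}, \ref{rat}, \ref{bound} and \ref{fermat}. We use the observation of Fukasawa \cite{F18} that the Galois groups at two outer Galois points preserve the divisor cut out by the line joining them. The one nontrivial tool from group theory is a theorem of Lucchini \cite{L}. We neither list the curves with exactly two outer Galois points nor consider Galois points lying on the curve; for the latter, see \cite{KLT}.

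\section{The constant cross-ratio property}

Until the final example, $\cC$ and $\K$ are as in Theorem \ref{main}, and a Galois point is an outer Galois point. The points of $\cX$ are called \emph{places}. A projectivity preserving $\cC$ is identified with the automorphism of $\cX$ that it induces.

We recall two facts. Let $\gamma$ be an automorphism of $\cX$ fixing a place $Q$, and let $f$ be a function with a simple pole at $Q$. The \emph{multiplier}
\[\chi_Q(\gamma)=\frac{f\circ\gamma}{f}(Q)\in\K^*\]
does not depend on $f$. The map $\chi_Q$ is a homomorphism, and it is injective on any finite group fixing $Q$ whose order is not divisible by the characteristic. In particular, such a group is cyclic; see \cite[Chapter 11]{HKT}. The second fact is Lucchini's theorem, see also \cite[Theorem 2.20]{I}.

\begin{theorem}[Lucchini \cite{L}]\label{luc}
Let $A$ be a proper cyclic subgroup of a finite group $G$, and let $N$ be the intersection of the conjugates of $A$. Then $|A:N|<|G:A|$.
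\end{theorem}

Let $T_1,T_2$ be distinct Galois points with Galois groups $G_1,G_2$. Choose the reference frame so that $T_1=(0,1,0)$ and $T_2=(1,0,0)$. Thus $\ell=T_1T_2$ is the line at infinity $Z=0$. Put $x=X/Z$ and $y=Y/Z$. The fixed fields of $G_1$ and $G_2$ are $\K(x)$ and $\K(y)$. Since $x$ and $y$ generate the function field,
\begin{equation}\label{triv}
G_1\cap G_2=1 .
\end{equation}
As $T_1,T_2\notin\cC$, the functions $x$ and $y$ have the same pole divisor $D$, namely the divisor cut out by $\ell$. Both $G_1$ and $G_2$ are transitive on its support $\Omega$. Hence
\[D=e\sum_{Q\in\Omega}Q,\qquad e\,|\Omega|=d,\]
and the stabilizer of a place of $\Omega$ has order $e$ in either group.

The group $G=\langle G_1,G_2\rangle$ preserves $\Omega$. We call the pair $T_1,T_2$ \emph{tame} if $G$ is finite and its order is not divisible by the characteristic. For the rest of this section the pair is assumed to be tame, and $N$ denotes the kernel of the action of $G$ on $\Omega$.

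\begin{lemma}\label{kernel}
We have $e=1$, so that $G_1$ and $G_2$ are sharply transitive on $\Omega$. Moreover, $|G:N|<d^2$ and $N\neq1$.
\end{lemma}
\begin{proof}
The stabilizer $A$ of a place of $\Omega$ in $G$ is cyclic. Its subgroups $A\cap G_1$ and $A\cap G_2$ both have order $e$, so they coincide. By \eqref{triv}, $e=1$. Hence $|G:A|=|\Omega|=d$, and Theorem \ref{luc} gives $|A:N|<d$. Therefore $|G:N|<d^2$. On the other hand, $|G|\ge|G_1||G_2|=d^2$ by \eqref{triv}, whence $N\ne1$.
\end{proof}

For $\nu\in N$ and a variable place $P$, consider four lines through $T_1$: the line $x=0$, the line $\ell$, and the lines through $P$ and $\nu(P)$. Suitably ordered, they have cross-ratio $x(\nu(P))/x(P)$. At a place $Q\in\Omega$ this function takes the value $\chi_Q(\nu)$, and so does the corresponding function for $T_2$. We show that these $d$ values are equal. For a suitable origin the cross-ratio is then constant on the whole curve.

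\begin{proposition}[Constant cross-ratio for a tame pair]\label{cross}
The character $\chi=\chi_Q$ of $N$ is the same for all $Q\in\Omega$. After a translation of the affine frame,
\[x\circ\nu=\chi(\nu)\,x,\qquad y\circ\nu=\chi(\nu)\,y\qquad\text{for all }\nu\in N.\]
\end{proposition}
\begin{proof}
Fix $Q\in\Omega$ and put $\chi=\chi_Q$. It is a faithful character of $N\neq 1$. Let $\Omega_0$ consist of the places $Q'\in\Omega$ for which $\chi_{Q'}=\chi$ on $N$. For $g\in G$ and $\nu\in N$,
\[\chi_{g(Q)}(\nu)=\chi(g^{-1}\nu g).\]
Hence $g(Q)\in\Omega_0$ if and only if $g$ centralizes $N$. Let $H_i$ be the centralizer of $N$ in $G_i$. By sharp transitivity, $|H_1|=|H_2|=|\Omega_0|$. In particular, $|\Omega_0|$ divides $d$.

Define
\[\xi=\frac1{|N|}\sum_{\nu\in N}\chi(\nu)^{-1}\,x\circ\nu,\qquad
\eta=\frac1{|N|}\sum_{\nu\in N}\chi(\nu)^{-1}\,y\circ\nu .\]
The function $\xi$ is $H_1$-invariant, it has no pole off $\Omega$, and
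\begin{equation}\label{eigen}
\xi\circ\nu=\chi(\nu)\,\xi\qquad\text{for all }\nu\in N.
\end{equation}
For $Q'\in\Omega$, the orthogonality of characters gives
\begin{equation}\label{lead}
\frac{\xi}{x}(Q')=\frac1{|N|}\sum_{\nu\in N}\chi(\nu)^{-1}\chi_{Q'}(\nu)=
\begin{cases}1&\text{if }Q'\in\Omega_0,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Thus the poles of $\xi$ are the places of $\Omega_0$, and they are simple. So $\xi$ has degree $|H_1|$, and $\K(\xi)$ is the fixed field of $H_1$. The same statements hold for $\eta$, with $y$ and $H_2$ in place of $x$ and $H_1$.

Suppose that $\Omega_0\ne\Omega$. A place of $\Omega\setminus\Omega_0$ is fixed by $N$ and is not a pole of $\xi$. By \eqref{eigen}, it is a zero of $\xi$. The number of these places is a positive multiple of $|\Omega_0|$, whereas $\xi$ has degree $|\Omega_0|$. Therefore $d=2|\Omega_0|$ and
\[\operatorname{div}\xi=\sum_{Q'\in\Omega\setminus\Omega_0}Q'-\sum_{Q'\in\Omega_0}Q' .\]
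The function $\eta$ has the same divisor. Hence $\K(\xi)=\K(\eta)$ and $H_1=H_2$. Now \eqref{triv} yields $|\Omega_0|=1$ and $d=2$, a contradiction.

Consequently $\Omega_0=\Omega$. By \eqref{lead}, $\xi-x$ has no pole and is constant. The same is true of $\eta-y$. Taking $\xi,\eta$ as the new affine coordinates completes the proof.
\end{proof}

Thus $N$ consists of perspectivities with axis $\ell$ and center at the origin. By Lemma \ref{kernel}, $N$ is large enough to produce perspectivities centered at $T_1$ and $T_2$ as well.

\begin{proposition}\label{persp}
In the frame of Proposition \ref{cross}, there is a root of unity $\zeta$ of order $m\ge2$, with $m\mid d$, such that the perspectivities
\[u_1:(x,y)\mapsto(x,\zeta y),\qquad u_2:(x,y)\mapsto(\zeta x,y)\]
preserve $\cC$ and belong to $G_1$ and $G_2$, respectively. In particular, $\cC$ has an equation $\Phi(X^m,Y^m,Z^m)=0$.
\end{proposition}
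\begin{proof}
Since $G_i\cap N=1$, the images of $G_1$ and $G_2$ in $G/N$ have order $d$. As $|G/N|<d^2$, these images have a nontrivial element in common. So $g_1=g_2\nu$ for some $\nu\in N$ and nontrivial $g_i\in G_i$. By \eqref{triv}, $\nu\ne1$, and hence $\zeta=\chi(\nu)\ne1$. From Proposition \ref{cross},
\[y\circ g_1=y\circ\nu=\zeta y,\qquad x\circ g_2^{-1}=x\circ\nu\circ g_1^{-1}=\zeta x .\]
Therefore $g_1=u_1$ and $g_2^{-1}=u_2$. The order $m$ of $\zeta$ divides $|G_1|=d$.

Let $F=0$ be the equation of $\cC$. Both $X^d$ and $Y^d$ occur in $F$, because $T_1,T_2\notin\cC$. The substitution $Y\mapsto\zeta Y$ multiplies $F$ by a scalar, and this scalar is $1$ since $X^d$ is unchanged. So all exponents of $Y$ in $F$ are divisible by $m$. The same holds for $X$, and then for $Z$ since $m\mid d$.
\end{proof}

The \emph{polar line} $T^\perp$ of a point $T\notin\cC$ is the line
\[F_X(T)\,X+F_Y(T)\,Y+F_Z(T)\,Z=0 .\]
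It does not depend on the reference frame. By Euler's identity, $T\notin T^\perp$.

\begin{corollary}\label{polar}
The axis of $u_i$ is $T_i^\perp$. In particular, $T_2\in T_1^\perp$ and $T_1\in T_2^\perp$.
\end{corollary}
\begin{proof}
Since $m\nmid d-1$, the monomials $XY^{d-1}$ and $ZY^{d-1}$ do not occur in $F$. Hence $T_1^\perp$ is the line $Y=0$, which is the axis of $u_1$ and contains $T_2$. Likewise $T_2^\perp$ is the line $X=0$.
\end{proof}

\section{Non-tame pairs of Galois points}

We keep the notation $x,y,D,\Omega,G$ for a pair $T_1,T_2$ of Galois points, but we no longer assume that the pair is tame. The first lemma is only needed in positive characteristic.

\begin{lemma}\label{wild}
If $\K$ has characteristic $p>d$ and $G$ contains an element of order $p$, then $\cX$ is rational and $|\Omega|=1$.
\end{lemma}
\begin{proof}
Let $\tau\in G$ have order $p$. Since $|\Omega|<p$, it fixes every $Q\in\Omega$, and its multiplier at $Q$ is $1$. For a local parameter $t$ at $Q$ we may therefore write
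\[t\circ\tau=t+c\,t^{\,j_Q+1}+\cdots,\qquad c\ne0,\quad j_Q\ge1 .\]
Let $L$ be the Riemann--Roch space of $D$. It contains $1,x,y$. The operator $\delta f=f\circ\tau-f$ acts on $L$, and $\delta^p=0$. The pole orders of functions in $L$ are at most $d<p$. Expanding in powers of $t$ gives, for $f\in L$ and $Q\in\Omega$:
\begin{itemize}
\item[(a)] if $f$ has a pole of order $\mu$ at $Q$, then $\delta f$ has valuation exactly $j_Q-\mu$ at $Q$;
\item[(b)] if $f$ has no pole at $Q$, then $\delta f$ vanishes at $Q$.
\end{itemize}
By (a), the kernel of $\delta$ on $L$ consists of the constants. As $\delta$ is nilpotent and $L\ne\K$, some $w\in L$ satisfies $\delta w=1$. By (a) and (b), $w$ has a pole of order $j_Q$ at each $Q\in\Omega$.

We show that $L\subset\K[w]$, by induction on the least power of $\delta$ annihilating $f\in L$. Let $f$ be nonconstant. By induction, $\delta f=P(w)$ for a nonzero polynomial $P$, say of degree $i-1$. By (a) and (b), $f$ has a pole of order $ij_Q$ at each $Q\in\Omega$. Hence $i<p$ and $1,w,\dots,w^i\in L$. Since $i<p$, there is a polynomial $R$ of degree $i$ with $R(w+1)-R(w)=P(w)$. Then $f-R(w)$ lies in $L$ and is annihilated by $\delta$, so it is constant.

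In particular $x,y\in\K[w]$. Thus the function field of $\cX$ is $\K(w)$, and $\Omega$ consists of the unique pole of $w$.
\end{proof}

\begin{proposition}\label{nontame}
If the pair $T_1,T_2$ is not tame, then a projectivity takes $\cC$ to $\cR_d$ and $T_1,T_2$ to vertices of the fundamental triangle.
\end{proposition}
\begin{proof}
The automorphisms of a curve that preserve a nonempty finite set of places form a finite group, unless the curve is rational and the set has at most two elements; see \cite[Chapter 11]{HKT}. So if $G$ is infinite, then $\cX$ is rational and $|\Omega|\le2$. If $G$ is finite, the same conclusion follows from Lemma \ref{wild}.

Suppose that $|\Omega|=2$. Each $G_i$ has a subgroup of order $d/2$ fixing both places. The automorphisms of $\cX$ fixing both places form a group isomorphic to $\K^*$, which has at most one subgroup of that order. By \eqref{triv}, $d=2$, a contradiction.

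Hence $|\Omega|=1$. Choose a parameter $w$ on $\cX$ with its pole in $\Omega$. Then $G_i$ consists of maps $w\mapsto aw+b$. Its order $d$ is invertible in $\K$, so it fixes the mean value of any orbit of finite places. Therefore $G_i$ is the group of order $d$ of rotations about this value. The two fixed values are distinct by \eqref{triv}, and we may assume that they are $0$ and $-1$. Then $\K(x)=\K(w^d)$ and $\K(y)=\K((w+1)^d)$. Comparing poles gives
\[x=\alpha w^d+\beta,\qquad y=\alpha'(w+1)^d+\beta',\qquad \alpha\alpha'\ne0,\]
and the assertion follows.
\end{proof}

\begin{proposition}\label{rat}
The curve $\cR_d$ has degree $d$ and exactly three Galois points.
\end{proposition}
\begin{proof}
The rotation groups of order $d$ about $0$ and $-1$ meet trivially. Hence $w^d$ and $(w+1)^d$ generate $\K(w)$, and $\cR_d$ has degree $d$. The three vertices lie off $\cR_d$. The projections from them are given by $w^d$, $(w+1)^d$ and $(w/(w+1))^d$, so the vertices are Galois points with cyclic groups.

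Call a place $Q$ \emph{total} if some line cuts out the divisor $dQ$. The sides of the fundamental triangle show that $0,-1,\infty$ are total. If a finite place $c$ is total, then $(w-c)^d$ is a linear combination of $1$, $w^d$ and $(w+1)^d$. Comparing the coefficients of $w$ and $w^2$ gives $(-c)^{d-1}=(-c)^{d-2}$, so $c\in\{0,-1\}$. Thus there are exactly three total places, and the corresponding lines are the three sides.

Let $T_1=(0,1,0)$, whose group $G_1$ consists of the rotations about $0$. Let $T\neq T_1$ be any Galois point. A nontrivial element of $G_1$ does not preserve $\{0,-1,\infty\}$, so it is not induced by a projectivity. By Proposition \ref{persp}, the pair $T_1,T$ is not tame. By Proposition \ref{nontame}, $T$ then lies on two lines, each of which meets the curve in a single place. Therefore $T$ is a vertex.
\end{proof}

\section{Tame triples of Galois points}

By the previous section, Theorem \ref{main} holds for every curve with a non-tame pair. From now on, all pairs of Galois points of $\cC$ are assumed to be tame.

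\begin{proposition}\label{bound}
The curve $\cC$ has at most three Galois points.
\end{proposition}
\begin{proof}
Let $T_1,T_2$ be two of them. The lines $T_1^\perp$ and $T_2^\perp$ are distinct, since $T_2$ lies on the first but not on the second. By Corollary \ref{polar}, any further Galois point lies on both lines.
\end{proof}

To treat the case of equality, we need to know how a perspectivity acts on the places lying on its axis. At a singular point of $\cC$, it could a priori permute them.

\begin{lemma}\label{commute}
Let $T_1,T_2$ be Galois points. Let $u$ be a perspectivity preserving $\cC$, with axis $\ell=T_1T_2$ and center off $\ell$, whose order divides $d$. Then $u$ fixes every place on $\ell$ and centralizes $G_1$ and $G_2$.
\end{lemma}
\begin{proof}
Take the center of $u$ as the origin, so that $u:(x,y)\mapsto(\lambda x,\lambda y)$. Since $u$ preserves $\K(x)$ and $\K(y)$, it normalizes $G_1$ and $G_2$. Hence $G\langle u\rangle$ is a finite group whose order is not divisible by the characteristic.

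For $Q\in\Omega$, choose $g_i\in G_i$ such that $g_iu$ fixes $Q$. We have
\[x\circ g_1u=\lambda x,\qquad y\circ g_2u=\lambda y .\]
As $x$ and $y$ have simple poles at $Q$, both $g_1u$ and $g_2u$ have multiplier $\lambda$ at $Q$. Hence they are equal, and \eqref{triv} gives $g_1=g_2=1$. So $u$ fixes $Q$.

For $g\in G_i$, the commutator $ugu^{-1}g^{-1}$ lies in $G_i$ and fixes $\Omega$ pointwise. It is trivial by Lemma \ref{kernel}.
\end{proof}

\begin{proposition}\label{fermat}
If $\cC$ has three Galois points, then it is projectively equivalent to the Fermat curve.
\end{proposition}
\begin{proof}
Let $T_1,T_2,T_3$ be the Galois points, and use the frame of Proposition \ref{persp} for the pair $T_1,T_2$. By Corollary \ref{polar}, $T_3=T_1^\perp\cap T_2^\perp$ is the origin. Put $u_3=(u_1u_2)^{-1}$. For each $i$, the map $u_i$ is a perspectivity of order $m$ preserving $\cC$. Its center is $T_i$, its axis joins the other two Galois points, and $u_1u_2u_3=1$.

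The axes of $u_2$ and $u_3$ pass through $T_1$. By Lemma \ref{commute}, both maps centralize $G_1$, and hence so does $u_1$. Thus $G_1$ preserves the set of places fixed by $u_1$.

This set consists exactly of the places on the line $T_2T_3$. Indeed, all those places are fixed by Lemma \ref{commute}, and the only fixed point of $u_1$ off this line is $T_1\notin\cC$. By Lemma \ref{kernel}, applied to $T_2,T_3$, the line $T_2T_3$ cuts out a reduced divisor. This divisor is the zero divisor of $y$.

So $G_1$ preserves both the zero divisor and the pole divisor of $y$. Every $g\in G_1$ is therefore of the form $(x,y)\mapsto(x,c_gy)$ with $c_g\in\K^*$. Since $|G_1|=d$, the scalars $c_g$ range over all $d$th roots of unity. As in the proof of Proposition \ref{persp}, the variable $Y$ occurs in the equation of $\cC$ only through $Y^d$.

The argument is symmetric in $T_1,T_2,T_3$, so the same holds for $X$ and $Z$. Hence $\cC$ has an equation $\alpha X^d+\beta Y^d+\gamma Z^d=0$ with $\alpha\beta\gamma\ne0$.
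\end{proof}

The vertices of the fundamental triangle are Galois points of the Fermat curve, with cyclic groups. This completes the proof of Theorem \ref{main}. For prime $d$ we have $m=d$ in Theorem \ref{two}, which gives the following.

\begin{corollary}
If $d$ is a prime and $\cC$ has two Galois points, then it has exactly three. \qed
\end{corollary}

We close with two known curves. The first shows that the corollary does not extend to even degree, and that the Galois groups in Theorem \ref{two} need not consist of projectivities. The second shows that the hypothesis on the characteristic cannot be weakened to $p\ge d$.

\begin{example}
\upshape
(i) For $m\ge2$, let $\cC$ be the curve $x^{2m}+x^m+y^{2m}=0$ of degree $2m$, see \cite{FS}. It is irreducible by Eisenstein's criterion. The point $(0,1,0)$ is a Galois point with cyclic group. The point $(1,0,0)$ is also a Galois point, with group consisting of the maps
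\[(x,y)\mapsto(\zeta x,y),\qquad (x,y)\mapsto(\zeta y^2/x,y),\qquad \zeta^m=1 .\]
This group is dihedral, whereas the Galois groups in both cases of Theorem \ref{main} are cyclic. Hence $\cC$ has exactly two outer Galois points.

(ii) In characteristic $p\ge3$, let $\cC$ be the curve $x=y^p$ of degree $p$, see \cite{F11}. For $c\ne0$, the point $(1,c,0)$ is off $\cC$. The projection from this point is given by the separable additive polynomial $y-cy^p$, so it is Galois. Hence $\cC$ has infinitely many outer Galois points.
\end{example}

\end{document}
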